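\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\artanh}{\operatorname{artanh}}

\title{Analyticity and Phase Transitions of Input-Constrained Erasure Channel Capacity}
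\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We study the capacity of a memoryless erasure channel with an irreducible finite-type input constraint as a function of the erasure rate. Li and Han found its constant and linear terms at erasure rate zero. We prove that near zero the capacity is the sum of a convergent power series with computable coefficients, for a class of constraints that contains all constraints of order one and all $(d,\infty)$- and $(0,k)$-RLL constraints. If the constraint excludes only a small fraction of the letters in each context, the same series gives the capacity at every erasure rate in $[0,1]$. In general, however, analyticity does not extend to the whole range. For each $\delta\in(0,1]$ we construct an irreducible finite-type constraint whose capacity is analytic near zero but is not of class $C^{2,\delta}$ around an interior erasure rate.
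\end{abstract}

\section{Introduction}

This paper deals with the memoryless erasure channel
\begin{equation}\label{channel}
Y_n=X_nE_n .
\end{equation}
The input $\{X_n\}$ is a stationary process over $\cX=\{1,\dots,K\}$. The binary process $\{E_n\}$ is i.i.d.\ and independent of the input, and $\eps=P(E_n=0)$ is the {\em erasure rate}. The output alphabet is $\cY=\cX\cup\{0\}$, where $0$ stands for an erasure.

Let $m\ge1$ and let $\cF$ be a set of words of length at most $m+1$. The words with no subword in $\cF$ form a {\em finite-type constraint} $\cS$, and $\cS_n$ denotes those of length $n$. If $m=1$, we say that $\cS$ has {\em order one}. We always assume that $\cS$ is {\em irreducible}, that is, any two of its words can be joined within $\cS$. The standard examples are the $(d,k)$-run-length-limited (RLL) constraints over $\{1,2\}$, in which successive $2$'s are separated by at least $d$ ones and no run of ones is longer than $k$. We write $\cS^{\circ}$ for the $(1,\infty)$-RLL constraint, which has $\cF=\{22\}$. The capacity is
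$$
C(\cS,\eps)=\sup I(X;Y),\qquad I(X;Y)=\lim_{n\to\infty}\frac1n I(X_1^n;Y_1^n),
$$
with the supremum over stationary inputs supported on $\cS$. Restricting it to Markov chains of order $j$ gives the Markov capacity $C^{(j)}(\cS,\eps)$. At $\eps=0$ the supremum is attained by the Parry chain $\hat X$ of $\cS$~\cite{parry}. Logarithms are natural.

Low-noise asymptotics of constrained capacity were obtained for the binary symmetric channel by Han and Marcus~\cite{hm09} and by Jacquet and Szpankowski~\cite{js}. For the channel (\ref{channel}), Li and Han~\cite[Theorem 3.1]{lihan} proved that
\begin{equation}\label{LH}
C(\cS,\eps)=C(\cS,0)+c_1\eps+O(\eps^2)
\end{equation}
with an explicit $c_1$. They also showed that $C^{(1)}(\cS^\circ,\eps)$ is analytic on $[0,1)$~\cite[Theorem 4.2]{lihan}. This Markov capacity is not the capacity, since second-order inputs can do better~\cite{wham}. Upper bounds based on duality were developed by Thangaraj~\cite{thangaraj} and by Huleihel {\em et al.}~\cite{huleihel}. Recently Mohanan~\cite{mohanan} proved that a family of dual bounds for $\cS^\circ$ is analytic near $0$ at each fixed memory, and placed the second-order term of the capacity in an explicit interval. These analyticity results, like that of Han and Marcus for hidden Markov chains~\cite{hm06}, concern a fixed memory. The capacity involves unbounded memory, so one needs estimates on a complex disc that does not shrink as the memory grows.

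The natural question left by~\cite{lihan} is whether the capacity itself is analytic on $[0,1)$. We give two positive answers and show that the general answer is negative.
\begin{enumerate}
\item Under a combinatorial condition that we call spliceability, (\ref{LH}) is the beginning of a {\em convergent} power series whose sum is $C(\cS,\eps)$ for small $\eps$ (Theorem~\ref{lownoise}). The condition holds for all constraints of order one and for all $(d,\infty)$- and $(0,k)$-RLL constraints.
\item If $\cF$ excludes a sufficiently small fraction of the letters in each context, the series converges to $C(\cS,\eps)$ on {\em all} of $[0,1]$ (Theorem~\ref{weak}). This covers any fixed $\cF$ over a large enough alphabet.
\item There are spliceable constraints whose capacity is not three times continuously differentiable on $(0,1)$. In fact, any prescribed H\"older condition on the second derivative can fail (Theorem~\ref{transition}).
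\end{enumerate}
We do not decide whether $C(\cS^\circ,\eps)$ is analytic on all of $[0,1)$, and we make no claim about convergence for constraints outside the first two classes.

Section~\ref{key-section} contains the key lemma, Lemma~\ref{renorm}, and the construction of the series. We solve the optimality equations for complex $\eps$ by adding one block of letters at a time, in the spirit of Dobrushin's inductive treatment of cluster expansions~\cite{dobrushin}. A direct estimate would lose a constant factor at each step. The key lemma avoids this loss by changing the norm. Sections~\ref{low-section} and~\ref{weak-section} carry out the induction in the first two cases. Section~\ref{transition-section} gives the counterexample, whose analysis uses Section~\ref{weak-section}.

\section{A Key Lemma and the Series Expansion}\label{key-section}

\subsection{Norms and projections}

An {\em algebra norm} on the complex functions on a finite set is a norm with $\|fg\|\le\|f\|\|g\|$ and $\|\one\|=1$. It dominates the supremum norm, as one sees by considering the powers of $f$. Operators carry the induced norm, and a function is identified with the operator of multiplication by it. A {\em projection} is an idempotent linear operator.

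\begin{lemma}\label{renorm}
Let $\|\cdot\|$ be an algebra norm and $P$ a projection with $P\one=\one$ and $\|P\|\le M$. There is an algebra norm $\|\cdot\|'$ such that
$$
\|P\|'=1,\qquad \|f\|\le\|f\|'\le25M^2\|f\|,\qquad \min_{c\in\mathbb C}\|f-c\|\le\frac{\|f\|'}{5M}.
$$
\end{lemma}

\begin{proof}
Let $\chi(f)$ be the value of $Pf$ at a fixed point of the set, and put
$$
\|f\|'=|\chi(f)|+5M\bigl(\|Pf-\chi(f)\|+\|f-Pf\|\bigr).
$$
Then $\|\one\|'=1$, $\|Pf\|'\le\|f\|'$, $\|f\|\le\|f\|'$ and $5M\|f-\chi(f)\|\le\|f\|'$. As $M\ge1$, we also have $\|f\|'\le(M+5M(3M+1))\|f\|\le25M^2\|f\|$.

Write $f=\chi(f)+f_0$ and $g=\chi(g)+g_0$. Then $\|f\|'=|\chi(f)|+\|f_0\|'$, similarly for $g$, and
$$
\|f_0g_0\|'\le25M^2\|f_0\|\|g_0\|\le\|f_0\|'\|g_0\|'.
$$
Expanding $fg$ into four terms gives $\|fg\|'\le\|f\|'\|g\|'$.
\end{proof}

We will alternate Lemma~\ref{renorm} with the following form of the implicit function theorem.

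\begin{lemma}\label{perturb}
Let $\|\cdot\|$, $P$ and $M$ be as in Lemma~\ref{renorm}. Let $h$ be a function and $U,V$ operators with
$$
\|h\|,\ \|U-\Id\|,\ \|V-\Id\|\ \le\ \frac1{50M^2}.
$$
Then there is a function $g$ with $\|g\|\le0.08$ such that
$$
P(h+Ug)=0,\qquad V(e^g)\in\ran P .
$$
Moreover, there is a projection $P'$ with $\|P'\|\le2M$, range $\{f:V(e^gf)\in\ran P\}$ and kernel $\{f:PUf=0\}$.

If $P,h,U,V$ are real, so are $g$ and $P'$. If $P,h,U,V$ depend holomorphically on parameters, so do $g$ and $P'$, even when the norm varies with the parameters.
\end{lemma}

\begin{proof}
Let $\eta=1/(50M^2)$ and $\Xi(g)=P(h+Ug)+(\Id-P)V(e^g)$. Since $P\one=\one$, we have $\|\Xi(0)\|\le3M\eta$. On the ball $\|g\|\le4M\eta\le0.08$, the derivative $J_g=PU+(\Id-P)Ve^g$ satisfies
$$
\|J_g-\Id\|\le M\eta+2M\bigl(\eta e^{\|g\|}+e^{\|g\|}-1\bigr)\le12M^2\eta\le\tfrac14 .
$$
So $g\mapsto g-\Xi(g)$ is a contraction of this ball into itself, and its fixed point $g$ solves both equations. The projection $P'=J_g^{-1}PJ_g$ has the stated range and kernel, and its norm is at most $\frac53M$. Finally, the iterates starting from $0$ do not depend on the norm, and they converge in the supremum norm at a uniform geometric rate. This gives the last two assertions.
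\end{proof}

\subsection{The optimality equations}

For $y\in\cY^n$ and $D\subseteq[1,n]$, let $y^D$ be $y$ with the positions in $D$ erased. Write $x\succ y$ if $y=x^D$ for some $D$. For $\Omega\subseteq\cX^n$, let $\hat\Omega=\{x^D:x\in\Omega,\ D\subseteq[1,n]\}$. For functions $\mu$ on $\Omega$ and $G$ on $\hat\Omega$, and for complex $\eps$, put
$$
\hat\mu(y)=\sum_{x\in\Omega,\ x\succ y}\mu(x),\qquad (WG)(x)=\sum_{D\subseteq[1,n]}w(D)G(x^D),\qquad w(D)=\eps^{|D|}(1-\eps)^{n-|D|}.
$$
Let $\cL(\Omega)$ be the linear space of all $\hat\mu$. We call $G$ a {\em solution} on $\hat\Omega$ if
$$
e^G\in\cL(\Omega)\qquad\mbox{and}\qquad WG=0 .
$$
If $\eps\in[0,1]$ and the input word $X$ has law $q$, the mutual information is $I_\eps(q)=\sum_Dw(D)H(X^D)$. The next lemma is the usual duality for capacity~\cite{topsoe} in this notation. Here $\KL$ denotes relative entropy.

\begin{lemma}\label{dual}
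Let $\eps\in[0,1]$, and let $G$ be real with $e^G\in\cL(\Omega)$. Then $p(x)=e^{G(x)-G(0^n)}$ is a probability distribution on $\Omega$, and every distribution $q$ on $\Omega$ satisfies
$$
G(0^n)-\KL(q\|p)\le I_\eps(q)+\EE_q[WG]\le G(0^n).
$$
\end{lemma}

\begin{proof}
We have $\hat p=e^{G-G(0^n)}$, and in particular $\hat p(0^n)=1$. Hence $G(0^n)-\EE_qG(X^D)-H(X^D)$ is the relative entropy between the laws of $X^D$ under $q$ and under $p$. It lies between $0$ and $\KL(q\|p)$. Now average over $D$.
\end{proof}

\subsection{The series}

For a word $t\in\cS$ of length $0$ or $m$, let $\Omega_n^t=\{x\in\cX^n:xt\in\cS\}$. For the moment give each position its own variable $\eps_i$, so that $w(D)=\prod_{i\in D}\eps_i\prod_{i\notin D}(1-\eps_i)$. In terms of the restriction $\Phi$ of $G$ to $\Omega^t_n$, the equations for a solution read
\begin{equation}\label{recursion}
\Phi(x)=-\sum_{D\ne\emptyset}w(D)\log\sum_{x'\in\Omega_n^t,\ x'\succ x^D}e^{\Phi(x')-\Phi(x)} .
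\end{equation}
None of these $w(D)$ has a constant term. So (\ref{recursion}) determines, degree by degree, a unique formal power series $\Phi$ without constant term. The same is true when all the variables are equal.

\begin{lemma}\label{local}
Let $J$ be the set of indices in a monomial of $\Phi$. The coefficient of this monomial depends only on the letters of $xt$ within distance $m$ of $J$, by a rule that is independent of $n$ and $t$ and translation invariant when $J\subseteq[m+1,n-m]$. The coefficient is zero if two consecutive elements of $J$ differ by more than $m$.
\end{lemma}

\begin{proof}
Let $\Phi_J$ be obtained by setting $\eps_i=0$ for $i\notin J$. Its recursion involves only changes of letters in $J$. Whether such a change is admissible is decided within distance $m$ of $J$. This proves the first assertion.

Now let $J=J_1\cup J_2$ with $\max J_1+m<\min J_2$. Admissible changes in $J_1$ and in $J_2$ can be combined freely. Also $\Phi_{J_1}$ does not depend on the letters in $J_2$, and conversely. So for $\Phi_{J_1}+\Phi_{J_2}$ the inner sum in (\ref{recursion}) factors, and this series solves the recursion for $J$. By uniqueness it equals $\Phi_J$, which therefore has no monomial meeting both $J_1$ and $J_2$.
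\end{proof}

Fix $k\ge1$ and a position $i$ far from both ends. Add the terms of $\Phi$ of degree at most $k$ whose smallest index is $i$, and set all the variables equal to $\eps$. By Lemma~\ref{local}, the result is a polynomial in $\eps$ whose coefficients depend only on $x_{i-m}^{i+km}$. We denote it by $\psi_k(x_{i-m}^{i+km})$. Consider the matrix indexed by $\cS_{(k+1)m}$ in which each $x\in\cS_{(k+1)m+1}$ contributes the entry $e^{\psi_k(x)}$ at (prefix of $x$, suffix of $x$), all other entries being zero. For real $\eps$ it is nonnegative and irreducible. Let $\Lambda_k(\eps)$ be its Perron eigenvalue.

\begin{definition}\label{expansion}
We say that {\em the expansion holds with radius $R$} if there are numbers $c_j$ and $B$ such that $\sum_jc_j\eps^j$ converges for all complex $|\eps|<R$ and, for all $\eps\in[0,1]$ with $\eps<R$ and all $k\ge1$,
$$
C(\cS,\eps)=\sum_{j=0}^\infty c_j\eps^j,\qquad |C(\cS,\eps)-\log\Lambda_k(\eps)|\le\Delta_k,\qquad C(\cS,\eps)-C^{((k+1)m)}(\cS,\eps)\le2\Delta_k,
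$$
where $\Delta_k=B(\eps/R)^{k+1}/(1-\eps/R)$.
\end{definition}

In this case $c_0,\dots,c_k$ are the first Taylor coefficients of $\log\Lambda_k$, so they are given by a finite computation.

\begin{theorem}\label{criterion}
Let $\mathcal T$ be either $\cS_m$ or the set consisting of the empty word. Suppose that, for infinitely many $n$ and all $t\in\mathcal T$, there is a solution $G_t$ on $\hat\Omega_n^t$ that is holomorphic in $|\eps|<R$, real for real $\eps$, and bounded in modulus by $Bn$. Then the expansion holds with radius $R$.
\end{theorem}

\begin{proof}
Fix $k$ and $\eps\in[0,1]$ with $\eps<R$. Below, $O(1)$ is uniform in $n$ and $x$. The Taylor series of $G_t$ on $\Omega_n^t$ has no constant term and solves (\ref{recursion}). By Lemma~\ref{local} and Cauchy's estimates,
$$
\Bigl|G_t(x)-\sum_i\psi_k(x_{i-m}^{i+km})\Bigr|\le n\Delta_k+O(1),\qquad x\in\Omega_n^t .
$$
Normalizing the above matrix by its Perron eigenvalue and eigenvector gives a stationary Markov chain $X$ of order $(k+1)m$ on $\cS$. Let $q_t$ be the law of $X_1^n$ given that it is followed by $t$. Then
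$$
\log q_t(x)=\sum_i\psi_k(x_{i-m}^{i+km})-n\log\Lambda_k+O(1),\qquad x\in\Omega_n^t .
$$
Comparing the two displays and summing $q_t(x)$ over $x$, we obtain
$$
|G_t(0^n)-n\log\Lambda_k|\le n\Delta_k+O(1),\qquad \KL(q_t\|p_t)\le2n\Delta_k+O(1),
$$
where $p_t$ is the distribution of Lemma~\ref{dual}. Since $\Delta_k\to0$, the sequence $G_t(0^n)/n$ has a limit $c(\eps)$ that does not depend on $t$, and $|c(\eps)-\log\Lambda_k|\le\Delta_k$.

Concavity of $I_\eps$ and Lemma~\ref{dual} give $I(X;Y)\ge c(\eps)-2\Delta_k$. For an arbitrary stationary input, conditioning on the word $t$ that follows $X_1^n$ gives $I(X_1^n;Y_1^n)\le\log|\mathcal T|+\max_tG_t(0^n)$. Hence $C(\cS,\eps)=c(\eps)$. By Vitali's theorem, the bounded holomorphic functions $G_t(0^n)/n$ converge on the whole disc $|\eps|<R$, and their limit is holomorphic.
\end{proof}

\section{Input-Constrained Erasure Channel at Low Erasure Rates}\label{low-section}

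The graph with vertex set $\cS_m$ and edge set $\cS_{m+1}$ is strongly connected. Its vertices split into cyclic classes, and there is only one class if the graph is aperiodic.

\begin{definition}
The constraint $\cS$ is {\em spliceable} if there is $n_0\ge2m$ with the following property. Let $x,x'\in\cS_{n_0}$ have their prefixes of length $m$ in the same cyclic class. Then some $x''\in\cS_{n_0}$ begins with the first $m$ letters of $x$, ends with the last $m$ letters of $x'$, and has $x''_i=x_i$ whenever $x_i=x'_i$.
\end{definition}

This is a one-dimensional version, allowing for periodicity, of Brice\~no's topological strong spatial mixing~\cite{briceno}. The property passes from $n_0$ to all larger lengths: splice the first $n_0$ letters and continue with $x'$.

Every irreducible constraint of order one is spliceable. If $x$ and $x'$ agree at some position, we switch from $x$ to $x'$ there. Otherwise we only need a path with the given endpoints, and one exists when $n_0$ is large.

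A constraint is also spliceable if it has a {\em safe letter}, one that may replace any letter of any word of $\cS$. Take $n_0=3m$ and put the safe letter at every position of $x''$ that is not prescribed. Each window of length $m+1$ then comes from $x$ or from $x'$ by such replacements. This applies to the $(d,\infty)$- and $(0,k)$-RLL constraints.

\begin{theorem}\label{lownoise}
If $\cS$ is spliceable, then the expansion holds with some radius $R>0$. In particular, $C(\cS,\eps)$ is analytic in $\eps$ near $0$.
\end{theorem}

\begin{proof}
We verify the hypothesis of Theorem~\ref{criterion} with $\mathcal T=\cS_m$, treating one cyclic class $\Sigma$ at a time.

\medskip\noindent{\bf Step 1: choice of the block length.}
Let $r\ge m$ be a multiple of the period. For $z\in\cY^r$ and $s,t\in\Sigma$, let
$$
N_z(s,t)=\#\{x\in\Omega_r^t:\ x\succ z,\ x_1^m=s\}.
$$
We claim that $r$ can be chosen, the same for all classes, so that every nonzero $N_z$ has the form
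\begin{equation}\label{rankone}
N_z(s,t)=a_z(s)b_z(t)e^{c_z(s,t)},\qquad a_z,b_z\ge0,\quad c_z\mbox{ real},\quad |c_z|\le10^{-5}.
\end{equation}
First take such a length $r_0$ with $r_0+m\ge n_0$. For $z\in\cY^{r_0}$, spliceability shows that $N_z(s,t)>0$ and $N_z(s',t')>0$ imply $N_z(s,t')>0$. So the support of $N_z$ is a rectangle; these are the subrectangular matrices of Kaijser~\cite{kaijser}.

For $r=jr_0$, the matrix $N_z$ is a product of $j$ such matrices, with supports $A_i\times B_i$, say. If the product is nonzero, restrict the indices to $A_1,\ B_1\cap A_2,\ \dots,\ B_j$. It becomes a product of $j$ matrices with entries in $[1,K^{r_0}]$. By Birkhoff's contraction theorem~\cite{birkhoff}, the cross ratios $N(s,t)N(s',t')/(N(s,t')N(s',t))$ of such a product tend to $1$ uniformly as $j\to\infty$. This proves (\ref{rankone}).

\medskip\noindent{\bf Step 2: the induction hypothesis.}
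Let $n$ be a multiple of $r$ and let $\Upsilon_n=\bigcup_{t\in\Sigma}\hat\Omega_n^t$. Write $y_*$ for the last $r$ letters of $y$. A {\em fibre} of $\Upsilon_n$ is a level set of $y\mapsto y_*$. A {\em fibred norm} is a maximum of algebra norms, one on each fibre. It restricts to any union of fibres.

A word $yz$ lies in $\hat\Omega^t_{n+r}$ exactly when $y\in\hat\Omega_n^s$ and $a_z(s)b_z(t)>0$ for some $s$. Therefore $\hat\Omega_n^t=\{y\in\Upsilon_n:b_{y_*}(t)>0\}$. For $N_z\ne0$, the fibre of $\Upsilon_{n+r}$ over $z$ is identified with $\{y\in\Upsilon_n:\langle b_{y_*},a_z\rangle>0\}$. Both sets are unions of fibres of $\Upsilon_n$.

For $|\eps|<R$, with $R$ chosen in Step 4, we construct a fibred norm $\|\cdot\|$ and a function $G$ on $\Upsilon_n$, and for each $t\in\Sigma$:
\begin{itemize}
\item[(a)] a solution $G_t(y)=G(y)+\log b_{y_*}(t)+d_t(y)$ on $\hat\Omega_n^t$, with $\|d_t\|\le0.1$;
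\item[(b)] a projection $P_t$ onto $e^{-G_t}\cL(\Omega_n^t)$, with $WP_t=W$ and $\|P_t\|\le4$.
\end{itemize}
The functions and projections will be holomorphic in $\eps$ and real for real $\eps$. The norm may depend on $\eps$ in any way. For $n=0$ there is only the empty word, and we take $b_{y_*}\equiv1$, $G=d_t=0$ and $P_t=\Id$.

Assume the construction is done for $n$. Lemma~\ref{renorm} gives algebra norms $\|\cdot\|_s$ on $\hat\Omega_n^s$ with $\|P_s\|_s=1$ and $\|f\|\le\|f\|_s\le400\|f\|$. Define a fibred norm $\|\cdot\|^+$ on $\Upsilon_{n+r}$ as follows. If $z$ has no erasure and begins with $s$, its fibre is $\hat\Omega_n^s$, and we use $\|\cdot\|_s$ there. On every other fibre we use $\|\cdot\|$.

\medskip\noindent{\bf Step 3: adding a noiseless block.}
Put
$$
q_s=\frac{b_{y_*}(s)a_z(s)}{\langle b_{y_*},a_z\rangle},\qquad S=\sum_sq_se^{d_s(y)},\qquad S_t=\sum_sq_se^{d_s(y)+c_z(s,t)},
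$$
omitting terms with $q_s=0$. For fixed $z$, the vector $(q_s)$ is a constant probability vector on each fibre of $\Upsilon_n$. Hence, as functions of $y$,
$$
\|S-1\|\le0.11,\qquad\|S_t-1\|\le0.11,\qquad\|\log(S_t/S)\|\le2\cdot10^{-5}.
$$
Define
$$
G^+(yz)=G(y)+\log\langle b_{y_*},a_z\rangle+\log S,\qquad G_t^0=G^++\log b_z(t)+\log(S_t/S).
$$
Then $e^{G_t^0(yz)}=\sum_se^{G_s(y)}N_z(s,t)$, so $e^{G_t^0}\in\cL(\Omega^t_{n+r})$. If $x\in\Omega_r^t$ begins with $s$, then $N_x(s,t)=1$, and so $G_t^0(yx)=G_s(y)$.

Write $s(x)=x_1^m$. For a function $f$ on $\hat\Omega^t_{n+r}$, define
$$
(P_t^0f)(yz)=\sum_{x\in\Omega_r^t,\ x\succ z}e^{G_{s(x)}(y)-G_t^0(yz)}\,\bigl(P_{s(x)}f(\cdot\,x)\bigr)(y),
$$
omitting terms with $y\notin\hat\Omega_n^{s(x)}$. This operator maps into $e^{-G_t^0}\cL(\Omega_{n+r}^t)$ and fixes that space, so it is a projection onto it.

On the fibre over an unerased $x$, it acts as $P_{s(x)}$, which has norm $1$. On any other fibre, $P^0_tf$ equals $S_t^{-1}\sum_sq_se^{d_s+c_z(s,t)}f_s$, where $f_s$ is an average of functions $P_sf(\cdot\,x)$ with $s(x)=s$. Since $\|f_s\|\le\|f_s\|_s\le\|f\|^+$, we conclude that $\|P_t^0\|^+\le2$. Moreover, by (b),
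\begin{equation}\label{kernel}
P_t^0f=0\quad\Longrightarrow\quad Wf(\cdot\,x)=0\ \mbox{ for all }x\in\Omega_r^t,
\end{equation}
where $W$ acts on the first $n$ positions.

\medskip\noindent{\bf Step 4: erasures in the new block.}
Let
$$
(Uf)(yz)=\sum_{D\subseteq[1,r]}\eps^{|D|}(1-\eps)^{r-|D|}f(yz^D),\qquad h=(U-\Id)G_t^0 .
$$
The norms on the fibres are within a factor $400$ of $\|\cdot\|$, so $\|U-\Id\|^+=O(|\eps|)$. The operator $U$ fixes functions of $y$ alone, and
$$
G_t^0(yz)-G(y)=\log\langle b_{y_*},a_z\rangle+\log b_z(t)+\log S_t
$$
has bounded norm. So $\|h\|^+=O(|\eps|)$ as well. The implied constants depend only on $\cS$ and $r$. We may therefore fix $R>0$, independent of $n$, so that Lemma~\ref{perturb} applies for $|\eps|<R$ with $P=P_t^0$, $M=2$ and $V=\Id$. Let $g_t$ and $P_t^+$ be the resulting function and projection, and put $G_t^+=G_t^0+g_t$.

Then $e^{G_t^+}\in\cL(\Omega^t_{n+r})$. The operator $W$ for length $n+r$ is $U$ followed by $W$ on the first $n$ positions. Since $UG_t^+=G_t^0+(h+Ug_t)$ and $G^0_t(\cdot\,x)=G_{s(x)}$, (a) and (\ref{kernel}) give $WG_t^+=0$. The new remainder $d_t^+=\log(S_t/S)+g_t$ satisfies
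$$
\|d_t^+\|^+\le400\cdot2\cdot10^{-5}+0.08<0.1 .
$$
This is (a). The projection $P_t^+$ has the required range and norm at most $4$. By (\ref{kernel}) its kernel lies in $\ker W$, which gives (b).

Finally, $|G^+(yz)-G(y)|$ is bounded independently of $n$. So $|G_t|\le Bn$ for some $B$, and Theorem~\ref{criterion} applies.
\end{proof}

As an illustration, we compute the first terms of the series. Let $L_i$ be the logarithm of the number of admissible fillings of position $i$ of the Parry chain $\hat X$, all other letters being fixed. Let $L_{ij}$ be the same for the pair of positions $i,j$.

\begin{corollary}
For a spliceable constraint,
$$
c_1=-\EE L_0,\qquad c_2=\lim_{n\to\infty}\frac1{2n}\Var\Bigl(\sum_{i=1}^nL_i\Bigr)+\sum_{j=1}^m\EE(2L_0-L_{0j}).
$$
In particular, with $\lambda=(1+\sqrt5)/2$, the convergent series of $C(\cS^\circ,\eps)$ begins
$$
\log\lambda-\frac{2\log2}{1+\lambda^2}\,\eps+\left\{\Bigl(\frac{12\sqrt5}{25}-1\Bigr)\log^22-\frac{3\sqrt5-5}{10}\log\frac{27}{16}\right\}\eps^2+\cdots .
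$$
\end{corollary}

\begin{proof}
Let $A_i$ denote averaging over the admissible fillings of position $i$. It preserves expectations under $\hat X$. By (\ref{recursion}), the coefficients of $\eps_i$, $\eps_i^2$ and $\eps_i\eps_j$ in $\Phi$ are $-L_i$, $0$ and $A_iL_j+A_jL_i-L_{ij}$. The first two derivatives of the logarithm of a Perron eigenvalue, with respect to the logarithms of the entries, are the mean and the asymptotic variance under the associated chain. Applying this to $\log\Lambda_2$ gives the general formulas.

For $\cS^\circ$, the letter $2$ has probability $\varrho=1/(1+\lambda^2)$. The chain splits into independent cycles $21^j$, where $j\ge1$ has probability $\lambda^{-j-1}$. A cycle contributes $(j-1+1_{\{j=1\}})\log2$ to $\sum_iL_i$. Hence $\EE L_0=2\varrho\log2$, and the renewal-reward formula gives the asymptotic variance
$$
\varrho\Var\bigl((1-2\varrho)j+1_{\{j=1\}}\bigr)\log^22=\varrho\Bigl(\frac{\lambda^3}5+\frac1{\lambda^3}-\frac2{\sqrt5\lambda}\Bigr)\log^22=\Bigl(\frac{24\sqrt5}{25}-2\Bigr)\log^22 .
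$$
Also, $L_{01}$ equals $\log3$ with probability $3\varrho/\lambda$, equals $\log2$ with probability $4\varrho/\lambda^2$, and vanishes otherwise. So $\EE(2L_0-L_{01})=-(\varrho/\lambda)\log(27/16)$.
\end{proof}

\begin{rem}
In bits, the quadratic coefficient is about $-0.078134$. It coincides with the upper endpoint of Mohanan's interval~\cite{mohanan}.
\end{rem}

\section{Weakly Constrained Erasure Channel at All Erasure Rates}\label{weak-section}

Let $\alpha$ be the least number with the following property: for all $u,v\in\cX^m$, there are at most $\alpha K$ letters $a$ such that $uav$ contains a word of $\cF$ covering the middle position.

\begin{theorem}\label{weak}
The expansion holds with radius $R$ whenever
\begin{equation}\label{weakcond}
20000\,m\,\alpha\,(1+2R)^{8m}\le1 .
\end{equation}
In particular, if $20000\,m\,\alpha\,3^{8m}<1$, then $C(\cS,\eps)=\sum_jc_j\eps^j$ for every $\eps\in[0,1]$, and the Markov capacities converge to $C(\cS,\eps)$ exponentially fast in the order, uniformly on $[0,1]$.
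\end{theorem}

The theorem follows from Theorem~\ref{criterion} and the case $h=0$ of the next lemma. The general case is needed in Section~\ref{transition-section}. Put
$$
r=2m,\qquad M=(1+2R)^r,\qquad L=100M^2,\qquad \eta_0=\frac1{50rM^2}.
$$
A {\em reward} is a sequence $h=(h_\ell)_{\ell\ge1}$ of functions $h_\ell:\cX^{\ell+1}\to\mathbb C$. Its size is $\|h\|_*=\sum_\ell L^\ell\|h_\ell\|_\infty$.

\begin{lemma}\label{reward}
Assume (\ref{weakcond}) and let $n$ be a multiple of $r$. For $|\eps|<R$ and $\|h\|_*<\eta_0$ there is a function $G$ on $\hat\cS_n$, holomorphic in $(\eps,h)$ and real for real $(\eps,h)$, such that
$$
e^G\in\cL(\cS_n),\qquad WG(x)=\sum_{\ell\ge1}\sum_{i=1}^{n-\ell}(1-\eps)^{\ell+1}h_\ell(x_i^{i+\ell}),\qquad|G|\le Bn,
$$
where $B=1+(1+R)\log K$. Moreover, $|G(x)-G(x')|\le0.2$ whenever $x,x'\in\cS_n$ differ in one letter.
\end{lemma}

\begin{proof}
{\bf Step 1: extension to all words.}
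We work with functions on all of $\cY^n$. Let $D(y)$ be the set of erased positions of $y$. For a set $J$ of positions and an integer $j$, put
$$
(Q_{J,j}f)(y)=K^{-|D(y)\cap J|}\sum_{y'}f(y').
$$
Here $y'$ runs over the ways of filling the positions $D(y)\cap J$ such that no occurrence of a word of $\cF$ in $y'$ lies in $[1,j]$ and meets $D(y)\cap J$. Let $\cL_n$ be the range of $Q_{[1,n],n}$ acting on functions on $\cY^n$.

For a function $f$ of one output letter, let $\bar f$ be its mean over $\cX$ and define
$$
(\Pi f)(a)=f(a)+\eps(f(0)-\bar f)\quad(a\in\cX),\qquad(\Pi f)(0)=\bar f+\eps(f(0)-\bar f).
$$
Then $\Pi$ is a projection onto $\{f:f(0)=\bar f\}$, and $W\Pi=W$. In the supremum norm, $\Pi^{\otimes r}$ has norm at most $M$. On $\cY^{n+r}$, the range of $Q_{[1,n+r],n}$ is $\cL_n\otimes\ran\Pi^{\otimes r}$.

On $\cY^{n+r}$, let $J$ be the set of positions greater than $n-m$, and let $Q=Q_{J,n}-Q_{J,n+r}$. For any $f$, consider $Z=Q_{[1,n+r],n+r}f$ and $Z^0=Q_{[1,n+r],n}f$. Filling the positions in $J$ first shows that $Q_{J,n+r}Z=Z$ and $Q_{J,n}Z^0=Z^0$. Every occurrence that ends after $n$ lies in $J$, so $Z$ and $Z^0$ agree on words with no erasure in $J$. Hence $Q_{J,n}Z=Z^0$, and so $(\Id+Q)Z=Z^0$.

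The operator $Q$ acts only on the last two blocks of length $r$. It is a nonnegative matrix. By a union bound over the erased positions in $J$, its row sums are at most $3m\alpha<1$. So $\Id+Q$ is invertible, and
\begin{equation}\label{glue}
Z\in\cL_{n+r}\quad\Longleftrightarrow\quad(\Id+Q)Z\in\cL_n\otimes\ran\Pi^{\otimes r}.
\end{equation}

\medskip\noindent{\bf Step 2: the induction.}
Extend each $h_\ell$ by zero to words with erasures, and let $H_n(y)=\sum_\ell\sum_{i=1}^{n-\ell}h_\ell(y_i^{i+\ell})$. We construct algebra norms $\|\cdot\|_n$, functions $G_n=G_{n-r}+g_n$ with $\|g_n\|_n\le0.08$, and projections $P_n$ onto $e^{-G_n}\cL_n$, such that
$$
e^{G_n}\in\cL_n,\qquad W(G_n-H_n)=0,\qquad WP_n=W,\qquad\|P_n\|_n\le2M .
$$
Here $W$ maps into functions on all of $\cX^n$. We start from $G_0=g_0=0$ and $P_0=\Id$. Given stage $n$, let $\|\cdot\|_n'$ be the norm that Lemma~\ref{renorm} provides for $P_n$, so that $\|f\|_n\le\|f\|_n'\le L\|f\|_n$. Define
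$$
\|f\|_{n+r}=\max_{z\in\cY^r}\|f(\cdot\,z)\|_n' .
$$
We apply Lemma~\ref{perturb} in this norm, with the function $H_n-H_{n+r}$ and the operators
$$
P=P_n\otimes\Pi^{\otimes r},\qquad U=\Id,\qquad V=\Id+e^{-G_n}Qe^{G_n}.
$$

Let us check its hypotheses. Since $\|P_n\|'_n=1$, we have $\|P\|_{n+r}\le M$. The function $G_{n-r}$ does not depend on the last two blocks, so it commutes with $Q$, and $V-\Id=e^{-g_n}Qe^{g_n}$. The norm $\max_z\|f(\cdot\,z)\|_n$ is a maximum over the last two blocks, so in that norm $V-\Id$ has norm at most $3m\alpha e^{0.16}$. By (\ref{weakcond}),
$$
\|V-\Id\|_{n+r}\le3m\alpha e^{0.16}L\le400\,m\alpha M^2\le\frac1{50M^2}.
$$
By induction on $j$, a function $f$ of the last $j+1$ blocks has norm at most $L^j\|f\|_\infty$. Hence $\|H_{n+r}-H_n\|_{n+r}\le r\|h\|_*\le1/(50M^2)$.

Lemma~\ref{perturb} now gives $g_{n+r}$ and $P_{n+r}$. By (\ref{glue}), $e^{G_{n+r}}\in\cL_{n+r}$ and $P_{n+r}$ has the required range. Since $WP=W$, we also get $W(G_{n+r}-H_{n+r})=0$ and $WP_{n+r}=W$.

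\medskip\noindent{\bf Step 3: conclusion.}
For $y\in\hat\cS_n$, the fillings counted by $Q_{[1,n],n}$ are exactly the words $x\in\cS_n$ with $x\succ y$. Also $\sum_Dw(D)|D|=n\eps$. So
$$
G(y)=G_n(y)+(|D(y)|-n\eps)\log K
$$
has the three displayed properties.

The last inequality of Lemma~\ref{renorm} shows that each $f(\cdot\,z)$ is within $\|f\|_{n+r}/10$ of a constant in the norm $\|\cdot\|_n$. By induction, $|f(y)-f(y')|\le2\cdot10^{-j}\|f\|_n$ whenever $y$ and $y'$ have the same last $j$ blocks. Changing one letter therefore changes $G_n=g_r+g_{2r}+\dots+g_n$ by at most $0.16\sum_{j\ge0}10^{-j}<0.2$.
\end{proof}

\begin{rem}
We always have $\alpha\le(m+1)|\cF|/K$. So for a fixed list $\cF$, the series gives the capacity on all of $[0,1]$ once $K$ is large, and its radius of convergence tends to infinity with $K$. For the constraint that consecutive letters differ, $m=1$ and $\alpha=2/K$, and $K\ge2^{28}$ suffices. We have not tried to optimize the constants.
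\end{rem}

\section{A Phase Transition under an Input Constraint}\label{transition-section}

Recall that a function is of class $C^{2,\delta}$ if its second derivative exists and is H\"older continuous with exponent $\delta$.

\begin{theorem}\label{transition}
For every $\delta\in(0,1]$ there are a spliceable irreducible finite-type constraint $\cS$ and a point $\eps_*\in(0,1)$ such that $C(\cS,\eps)$ is analytic near $0$ but is not of class $C^{2,\delta}$ on any neighborhood of $\eps_*$.
\end{theorem}

In our constraint, each run of $\ell$ blocks between two markers carries a parity bit, and the transmitter gains by biasing this bit. The best bias essentially reaches its extreme value at some erasure rate $\eps_\ell$. This produces a jump in the second derivative that is smoothed out only on an exponentially small scale. The points $\eps_\ell$ accumulate at $\eps_*$. That rare long regions can destroy analyticity is familiar from the work of Griffiths~\cite{griffiths}. Here they destroy smoothness as well.

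\subsection{The constraint}

The {\em bias} of a random bit is $P(0)-P(1)$. Let $L$ and $\eta_0$ be the constants of Lemma~\ref{reward} for $K=2$, $\cF=\emptyset$, $m=1$ and $R=2$. Fix a rational $\beta\in(0,1/100)$ with
\begin{equation}\label{beta}
10\sum_{\ell\ge1}(L\beta^2)^\ell\le\eta_0/2,
\end{equation}
and let $\sigma=\beta^2(1-\beta)$. Take a list of $N$ pairs $(\zeta,\nu)\in\mathbb F_2\times\mathbb F_2^2$ whose empirical law is that of three independent bits with biases $\sigma,\beta,\beta$. Such lists exist for arbitrarily large even $N$, and we fix $N$ in Section~\ref{singularity}. Each of the eight possible values occurs at least $N/16$ times. Let $\mathbb F$ be a prime field with more than $\max(N,16)$ elements, and fix an injection $\iota:\mathbb F_2^2\times\mathbb F_2^2\to\mathbb F$.

A {\em block} is a word of length $N$ specified by:
\begin{itemize}
\item three bits $u,s,z$, where $u$ is called the {\em label};
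\item a left state $v=(v(0),v(1))$ and a right state $v'=(v'(0),v'(1))$ in $\mathbb F_2^2$;
\item a key $\xi\in\mathbb F$ and an ordering $(\zeta_j,\nu_j)_{j=1}^N$ of the list.
\end{itemize}
Its $j$-th letter is
$$
\bigl(j,\ u,\ s,\ z_j,\ o_j,\ \xi+j\,\iota(v,v')\bigr),
$$
where $z_j=z+\zeta_j$ and
$$
o_j=\nu_j+\begin{cases}\bigl(v(0)+v'(z_j),\ v(1)+v'(1+z_j)\bigr)&\mbox{if }u=0,\\[2pt]
\bigl(v(s),\ v'(z_j)\bigr)&\mbox{if }u=1.\end{cases}
$$
A block with $u=1$ is a {\em marker}. The last coordinate is a share in Shamir's scheme~\cite{shamir}. Any two shares determine $\xi$, $v$ and $v'$, while a single share is uniform if the key is.

Blocks may be concatenated when the right state of each is the left state of the next. Let $\cS$ be the set of subwords of such concatenations. A block determines its states, so membership in $\cS$ can be checked on windows of length $2N$. Thus $\cS$ is of finite type with $m=2N-1$. It is irreducible because any two states are joined by a block.

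To see that $\cS$ is spliceable, take $n_0=2m+2N$. Words $x,x'$ that start in the same cyclic class have aligned blocks. Choose a whole block lying between the first $m$ and the last $m$ letters. Let $x''$ follow $x$ before this block and $x'$ after it. If $x$ and $x'$ agree at two positions of the block, they have the same states there, and we use the block of $x$. Otherwise we take $u,s,z,v$ from $x$ and $v'$ from $x'$, and we choose the key and the ordering so as to reproduce the one common letter, if there is one. By Theorem~\ref{lownoise}, $C(\cS,\eps)$ is analytic near $0$.

\subsection{Reduction to the labels}

Let $0<\eps<1$ and let $k$ be the number of unerased letters of a block. The block is {\em seen} if $k\ge1$. It is of {\em type 1} if $k=1$ and of {\em type 2} if $k\ge2$. Put
$$
\pi=P(k\ge1),\qquad\gamma=P(k\ge2\mid k\ge1).
$$
Draw $k$ pairs $(\zeta_j,\nu_j)$ from the list without replacement. Let $T$ be the absolute value of the posterior bias of a uniform bit $z$ given $(z+\zeta_j,\nu_j)_{j\le k}$. Note that $T=\sigma$ when $k=1$. We always take the law of $T$ conditional on $k\ge1$. Let $T_\ell$ be a product of $\ell$ independent copies of $T$.

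With $H(\cdot)$ the binary entropy function, let
$$
\varphi(x)=\log2-H\Bigl(\frac{1+x}2\Bigr)=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)},
$$
so that $x^2/2\le\varphi(x)\le x^2$ on $[-1,1]$ and $\varphi'=\artanh$. Define
$$
a_\ell=\tfrac12(1-\gamma)^{\ell+1}\varphi(\beta^{\ell+1})\sigma^\ell,\qquad F_\ell(\theta)=a_\ell\theta-\EE\varphi(\theta T_\ell),\qquad F_\ell^*=\max_{|\theta|\le1}F_\ell(\theta).
$$
We define a reward on label sequences. Set $h_\ell(u_0^\ell)=0$ unless $u_1=\dots=u_{\ell-1}=0$, and in that case set
\begin{align}
h_\ell(u_0^\ell)=u_0u_\ell F_\ell^*-(1-\gamma)^{\ell-1}\Bigl\{&2\gamma^2\varphi(\beta^{\ell-1})+(u_0+u_\ell)\gamma(1-\gamma)\varphi(\beta^\ell)\notag\\
&+\tfrac12u_0u_\ell(1-\gamma)^2\varphi(\beta^{\ell+1})\Bigr\},\label{hdef}
\end{align}
where the labels are read as the integers $0$ and $1$. For any real reward $h$, let
$$
\Gamma_n(\pi,h)=\frac1n\max_q\Bigl\{I_{1-\pi}(q)+\EE_q\sum_{\ell\ge1}\sum_{i=1}^{n-\ell}\pi^{\ell+1}h_\ell(u_i^{i+\ell})\Bigr\},
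$$
where $q$ ranges over all laws on $\{0,1\}^n$.

\begin{lemma}\label{reduction}
There is a polynomial $P_0$ such that, with $h$ as in (\ref{hdef}),
$$
N\,C(\cS,\eps)=P_0(\eps)+\lim_{n\to\infty}\Gamma_n(\pi,h).
$$
\end{lemma}

\begin{proof}
Let $C_n$ be the largest mutual information of an input consisting of $n$ whole blocks. Conditioning a stationary input on its phase gives $I(X_1^{(n-1)N};Y_1^{(n-1)N})\le\log N+C_n$. Conversely, we may join independent optimal inputs by single connecting blocks and apply a uniform shift. This gives a stationary input of rate at least $C_n/((n+1)N)$. So $N\,C(\cS,\eps)=\lim C_n/n$, and it suffices to prove that $C_n/n=P_0+\Gamma_n(\pi,h)$. We bound $C_n$ in three steps and then attain all three bounds at once.

\medskip\noindent{\bf Step 1: keys and orderings.}
The mutual information is the entropy of the unerased letters given their positions. List the unerased letters of each block in a uniformly random order, and index them by $1,\dots,k$. The first share of a seen block contributes at most $\log|\mathbb F|$. Given this share and the positions, the rest of the block's output is equivalent to
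$$
(u,s,z+\zeta_1,o_1)\ \mbox{ for type 1},\qquad\bigl(u,s,v,v',(z+\zeta_j,\nu_j)_{j\le k}\bigr)\ \mbox{ for type 2}.
$$
The entropy of these data can only increase if we condition on the numbers $k$ instead of the positions. The sampled pairs $(\zeta_j,\nu_j)$ are then samples without replacement from the list, whatever orderings the input uses. They are independent across blocks and independent of all the bits $u,s,z$ and all the states. Both bounds are attained when the keys and orderings are uniform and independent of each other and of everything else.

For type 2, the sample $(z+\zeta_j,\nu_j)_{j\le k}$ is equivalent to the bit $\tilde z=z+\zeta_1$ together with $\omega=(\zeta_j+\zeta_1,\nu_j)_{j\le k}$. The entropy of $\omega$ given $k$ does not depend on the input. For type 1, let $\tilde z=z+\zeta_1$ and let $\omega$ be void. From now on we condition on $(k,\omega)$ for all the blocks. After complementing $\tilde z$ where necessary, each $\tilde z$ is $z$ plus an independent noise bit of bias $T$.

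It remains to bound the entropy of three groups of variables from the seen blocks: the labels, the bits $(s,\tilde z)$, and the {\em state observations}. The last are the two bits of $o_1$ for type 1 and the four bits of $(v,v')$ for type 2. We use the chain rule in this order. If the labels have law $q$, they contribute $I_{1-\pi}(q)$ on average.

\medskip\noindent{\bf Step 2: the bits $(s,\tilde z)$.}
Subscripts now index blocks. Call $[i,i+\ell]$ a {\em run} if its labels are $10^{\ell-1}1$. Its {\em parity} is $z_i+\dots+z_{i+\ell-1}+s_{i+\ell}$. Given that this run occurs, let its parity equal $1$ with probability $(1+\theta_{i,\ell})/2$. If all its blocks are seen, its {\em observed parity} is the same sum with $\tilde z$ in place of $z$.

Different runs use disjoint sets of bits. By subadditivity of entropy and convexity of $\varphi$, the second group contributes on average at most
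\begin{equation}\label{parities}
2n\pi\log2-\sum_{i,\ell}\pi^{\ell+1}P([i,i+\ell]\mbox{ is a run})\,\EE\varphi(\theta_{i,\ell}T_\ell).
\end{equation}

\medskip\noindent{\bf Step 3: the state observations.}
Condition on the first two groups, and regard the $2(n+1)$ bits of the states as vertices. Up to noise, each state observation is either the sum of two vertices, which we call an {\em edge}, or a single vertex, which we call a {\em tap}. Edges come from the blocks of type 1 with $u=0$. Each vertex is used at most once by each adjacent block. So the components of the graph are paths with at most two taps.

Call a path {\em closed} if it has two taps. The sum of the observations on a closed path equals the sum of their noise bits. It has bias $\beta^j$, where $j$ is the number of those observations that come from blocks of type 1. So the third group contributes at most $\log2$ for each observation, minus $\varphi(\beta^j)$ for each closed path. Equality holds when the states are i.i.d.\ uniform and independent of everything else, because the observations are then uniform given these sums.

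A closed path with taps from blocks $i$ and $i+\ell$ requires all the blocks in between to be of type 1 with label $0$. When this holds, the possibilities are as follows.
\begin{itemize}
\item Both ends are of type 2. There are two closed paths, with $j=\ell-1$.
\item One end is of type 2 and the other is a marker of type 1. There is one closed path, with $j=\ell$.
\item Both ends are markers of type 1. The path tapped by block $i$ reaches block $i+\ell$ at coordinate $\tilde z_i+\dots+\tilde z_{i+\ell-1}$. It is closed, with $j=\ell+1$, exactly when the observed parity is $0$. Given the run and the types, this has probability $(1-\sigma^\ell\theta_{i,\ell})/2$.
\end{itemize}

Add these losses to (\ref{parities}). We obtain the reward (\ref{hdef}), with $F_\ell(\theta_{i,\ell})\le F^*_\ell$ in place of $F_\ell^*$. The remaining terms amount to $nP_0(\eps)$, where
$$
P_0(\eps)=\pi\log|\mathbb F|+H(\omega\mid k)+(4\pi+2\pi\gamma)\log2
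$$
is a polynomial in $\eps$. Hence $C_n/n\le P_0+\Gamma_n(\pi,h)$.

\medskip\noindent{\bf Step 4: equality.}
Let $q$ attain $\Gamma_n(\pi,h)$ and let $\theta_\ell$ maximize $F_\ell$. Given the labels, let the parities of the runs be independent, the parity of $[i,i+\ell]$ being $1$ with probability $(1+\theta_\ell)/2$. Let the bits $s,z$ be uniform given these parities. Take the states, keys and orderings uniform and independent.

Every block of a run supplies one bit to its parity. So if some block of a run is not seen, the remaining bits of that parity are uniform. The law of the second group given all the labels therefore depends only on the labels of the seen blocks, and (\ref{parities}) is attained. The bounds of Steps 1 and 3 are attained as well.
\end{proof}

\subsection{The singularity}\label{singularity}

\begin{proof}[Proof of Theorem~\ref{transition}]
{\bf Step 1: the critical point.}
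Put
$$
\kappa=\EE T^2,\qquad b=\frac{P(T=1)}{\kappa},\qquad\rho=\frac{(1-\gamma)\beta^2\sigma}{\kappa}.
$$
Given $k\ge1$, the law of $k$ is proportional to $\binom Nk((1-\eps)/\eps)^k$. So $1-\gamma$ increases from $0$ to $1$ with positive derivative, and $k$ decreases stochastically in $\eps$. By Jensen's inequality, $\EE[T^2\mid k]$ is nondecreasing in $k$. Hence $\kappa$ is nonincreasing in $\eps$, with limit $\sigma^2$ at $\eps=1$. It follows that $\rho'>0$ and that $\rho$ increases from $0$ to $1/(1-\beta)$. Let $\eps_*$ be the point where $\rho=1$.

At $\eps_*$ we have $\sigma^2\le\kappa=(1-\gamma)\beta^2\sigma$, so that $\gamma\le\beta$ and $\kappa\le\beta^4$. Looking at the two halves of a block gives $\pi\gamma\ge(\pi/2)^2$, and so $\pi\le4\beta$. If $k\le N/16$, every sample is possible under both values of $z$, and $T<1$. Since $P(k\ge j)\le\pi^j$, we get $0<b\le\pi^{N/16-1}\sigma^{-2}$. For large $N$ it follows that $b^\delta<\pi\kappa/3$ at $\eps_*$. Fix such an $N$, and fix $\tau<1$ with
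\begin{equation}\label{tau}
b<\tau,\qquad\tau^\delta<\pi\kappa/3\qquad\mbox{at }\eps_* .
\end{equation}

We work in a small closed neighborhood of $\eps_*$ in which (\ref{tau}) still holds, $\gamma\le2\beta$ and $\kappa\le2\beta^4$. From here on, implied constants may depend on $\cS$ and $\tau$, and $c$ denotes various positive constants. In this neighborhood $\|h_\ell\|_\infty\le10\beta^{2\ell}$, and this remains true if $F_\ell^*$ is replaced by $F_\ell(1)$. By (\ref{beta}), all the rewards used below have size at most $\eta_0/2$.

The variable $T$ takes finitely many values, which do not depend on $\eps$. Their probabilities are positive smooth functions of $\eps$. Hence, for any fixed function $f$ and $i\le4$,
\begin{equation}\label{derivative}
\Bigl|\frac{d^i}{d\eps^i}\EE f(T_\ell)\Bigr|=O(\ell^i)\,\EE|f(T_\ell)| .
\end{equation}

\medskip\noindent{\bf Step 2: when the bias saturates.}
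Let
$$
\rho_\ell=\frac{a_\ell}{\kappa^\ell}=\frac{(1-\gamma)\beta^2}4\,\mu_\ell\,\rho^\ell,\qquad\mu_\ell=\frac{2\varphi(\beta^{\ell+1})}{\beta^{2\ell+2}} .
$$
Here $1\le\mu_\ell\le2$ and $\mu_\ell=1+O(\beta^{2\ell})$. Separating the event $T_\ell=1$, write
$$
\kappa^{-\ell}F_\ell(\theta)=A_\ell(\theta)-b^\ell\varphi(\theta),\qquad A_\ell(\theta)=\rho_\ell\theta-\kappa^{-\ell}\EE[\varphi(\theta T_\ell);T_\ell<1].
$$
The values of $T_\ell$ other than $1$ are bounded away from $1$. So $A_\ell$ is concave on $[-1,1]$, with $A_\ell''=O(1)$. For the same reason,
$$
D_\ell:=A_\ell'(1)=\rho_\ell-1+e_\ell,\qquad e_\ell=b^\ell-\kappa^{-\ell}\EE[T_\ell\artanh T_\ell-T_\ell^2;\,T_\ell<1]=O\bigl((\EE T^4/\kappa)^\ell\bigr).
$$
Since $\EE T^4<\kappa$, the term $e_\ell$ is exponentially small in $\ell$. By (\ref{derivative}), so is its derivative in $\eps$.

We have $\varphi(1)-\varphi(1-y)=H(y/2)$ for $0\le y\le2$. If $D_\ell>0$, concavity of $A_\ell$ gives
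\begin{equation}\label{saturated}
0\le F_\ell^*-F_\ell(1)\le\kappa^\ell\max_{y}\{b^\ell H(y/2)-D_\ell y\}=(\kappa b)^\ell\log\bigl(1+e^{-2D_\ell/b^\ell}\bigr)\le\kappa^\ell e^{-2D_\ell/b^\ell}.
\end{equation}
If instead $D_\ell\le-t$ with $0<t\le1$, taking $y$ to be a small constant multiple of $t$ gives
\begin{equation}\label{unsaturated}
F_\ell^*-F_\ell(1)\ge c\,\kappa^\ell t^2 .
\end{equation}

Let $\ell$ be large. Then $D_\ell(\eps_*)<0$. Since $\rho'>0$, the function $D_\ell$ has a zero $\eps_\ell=\eps_*+O(1/\ell)$. Put
$$
t=\tau^\ell,\qquad J=[\eps_\ell-t,\ \eps_\ell+5t].
$$
On $J$, both $\rho_\ell$ and $\frac14(1-\gamma)\beta^2\rho^\ell$ are exponentially close to $1$. In particular, $\rho-1$ is positive and of order $1/\ell$ there. Consequently, on $J$,
\begin{equation}\label{separation}
\frac{dD_\ell}{d\eps}\ge1,\qquad D_j\ge\frac c\ell\quad(j>\ell),\qquad\rho_j\le1-\frac c\ell\quad(j<\ell).
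\end{equation}
The first bound holds because $d\log\rho_\ell/d\eps\ge\ell\rho'/\rho$. The second follows from $\rho^j\ge\rho^{\ell+1}$. For $\ell/2<j<\ell$, the third follows from $\rho^j\le\rho^{\ell-1}$ and $\mu_j=1+O(\beta^\ell)$. For $j\le\ell/2$, we have $\rho_j\le\frac12(1-\gamma)\beta^2\rho^{\ell/2}\le\beta(1+o(1))$.

\medskip\noindent{\bf Step 3: a smooth comparison function.}
Let $\bar h$ be obtained from (\ref{hdef}) by replacing $F_j^*$ with $F_j(1)$ for every $j\ge\ell$. We claim that, uniformly in even $n$,
\begin{equation}\label{smooth}
\Bigl|\frac{d^3}{d\eps^3}\Gamma_n(\pi,\bar h)\Bigr|\le\ell^{O(1)}\qquad\mbox{on }J .
\end{equation}

Let $j<\ell$. As a function of $\theta$, $\kappa^{-j}F_j$ has slope $\rho_j$ at $0$ and second derivative at most $-1$. So its maximizer lies in $(0,\rho_j]$, at distance at least $c/\ell$ from $1$. By (\ref{derivative}), its partial derivatives in $(\theta,\eps)$ of order at most $4$ are bounded there by $\ell^{O(1)}$. Implicit differentiation now bounds the first three derivatives of $F_j^*$ by $\ell^{O(1)}\kappa^j$.

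For $j\ge\ell$, the first three derivatives of $F_j(1)$ are $O(j^3(a_j+\kappa^j))$. For all $j$, those of the other terms of (\ref{hdef}) are $O(j^3\beta^{2j})$. So the first three derivatives of $\bar h$ have size $\|\cdot\|_*$ at most $\ell^{O(1)}$.

By Lemmas~\ref{dual} and~\ref{reward}, $\Gamma_n$ extends to a holomorphic function bounded by $B$ on $\{|1-\pi|<2,\ \|h\|_*<\eta_0\}$. By Cauchy's estimates, its derivatives of order at most $3$ are bounded uniformly in $n$ when $\pi\in[0,1]$ and $\|h\|_*\le\eta_0/2$. The chain rule gives (\ref{smooth}).

\medskip\noindent{\bf Step 4: a third difference.}
Let $n\ge2\ell$ be even. We compare $\Gamma_n(\pi,h)$ and $\Gamma_n(\pi,\bar h)$ at the four points $\eps_\ell-t$, $\eps_\ell+t$, $\eps_\ell+3t$ and $\eps_\ell+5t$.

At the last three points, (\ref{separation}) gives $D_j\ge t$ for all $j\ge\ell$. By (\ref{saturated}) and (\ref{tau}),
$$
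0\le\Gamma_n(\pi,h)-\Gamma_n(\pi,\bar h)\le\sum_{j\ge\ell}\bigl(F_j^*-F_j(1)\bigr)\le e^{-2(\tau/b)^\ell}=O(t^3).
$$

At the first point, $D_\ell\le-t$. Let $p$ be the maximizing law for $\Gamma_n(\pi,\bar h)$ given by Lemmas~\ref{dual} and~\ref{reward}. Changing one label changes $\log p$ by at most $0.2$. So each label takes either value with conditional probability at least $1/3$, given all the others. Hence each interval $[i,i+\ell]$ is a run with probability at least $3^{-\ell-1}$. Using $p$ as an input for the reward $h\ge\bar h$, and applying (\ref{unsaturated}), we get
$$
\Gamma_n(\pi,h)-\Gamma_n(\pi,\bar h)\ge c\,(\pi\kappa/3)^\ell t^2 .
$$

By (\ref{smooth}), the third difference of $\Gamma_n(\pi,\bar h)$ over the four points is at most $\ell^{O(1)}t^3$ in modulus. That of $P_0$ is $O(t^3)$. Letting $n\to\infty$ in Lemma~\ref{reduction}, we find that the third difference of $N\,C(\cS,\eps)$ has modulus at least
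$$
c\,(\pi\kappa/3)^\ell t^2-\ell^{O(1)}t^3 .
$$
Since $t=\tau^\ell$ and $\tau\le\tau^\delta<\pi\kappa/3$, this quantity divided by $t^{2+\delta}$ tends to infinity with $\ell$. But the third differences with step $2t$ of a function of class $C^{2,\delta}$ are $O(t^{2+\delta})$. As $\eps_\ell\to\eps_*$, the theorem follows.
\end{proof}

\begin{rem}
The constraint of Theorem~\ref{transition} satisfies the hypothesis of Theorem~\ref{lownoise}. So the conclusion of Theorem~\ref{lownoise} cannot be extended to all of $[0,1)$ for spliceable constraints, and the smallness hypothesis in Theorem~\ref{weak} cannot simply be dropped.
\end{rem}

\end{document}
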